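# Asymptotic existence of equiangular tight frames of negative and rational type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fickus and Jasper introduced equiangular tight frames (ETFs) of type $(K,L,S)$ and showed how to enlarge a given one using a group divisible design. We give a construction that needs no initial ETF. For every integer $K\ge2$, it produces negative ETFs for all sufficiently large $S$ satisfying the necessary divisibility condition. It also produces infinitely many ETFs for every rational $K>1$. We deduce that the redundancies of real ETFs are dense in $[1,\infty)$ and that both classification conjectures of Fickus and Jasper are false.

## 1. Introduction

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. An $\operatorname{ETF}(D,N)$ is a matrix $\Phi\in\mathbb F^{D\times N}$ such that $\Phi\Phi^*$ is a positive multiple of $I$, all columns have the same norm, and all inner products of distinct columns have the same modulus. Its *redundancy* is $N/D$. Following Fickus and Jasper [4], it has *type* $(K,L,S)$ if

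$$D=\frac SK\,[S(K-1)+L]=S^2-\frac{S(S-L)}K,\qquad N=(S+L)[S(K-1)+L],\tag{1}$$

where $L=\pm1$ and $S$ is a positive integer. In [4], $K$ is an integer, and the ETF is called *positive* or *negative* according to the sign of $L$. We reserve these two words for integer $K$, but allow any rational $K=a/b>1$ in (1), always written in lowest terms.

Put $T=K(S+L)-S$. Then

$$N=ST+1,\qquad \frac ND=\frac{S+T}S=\frac{K(S+L)}S,\qquad S^2=\frac{D(N-1)}{N-D}.\tag{2}$$

Call $S$ *admissible* if $D$ and $T$ are integers, that is, if
$$a\mid S(S-L)\quad\text{and}\quad b\mid S+L.$$
In this case the Naimark complement, an $\operatorname{ETF}(N-D,N)$, has type $(K/(K-1),-L,T)$. Admissibility is necessary when $K$ is an integer. By [12], it is also necessary for real ETFs with $1<D<N-1$ and $N\ne2D$.

### Previous results

Steiner ETFs [8, 10] and Wilson's theorem [14] give positive ETFs for every integer $K$ and all large admissible $S$. For negative ETFs, this was known for $K=2$ and, through Tremain ETFs [6], for $K=3$.

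To my knowledge, the best general result for negative ETFs with $K\ge4$ is the main theorem of Fickus and Jasper [4, Theorem 3.2]. It takes an ETF of type $(K,L,S)$ and a $K$-GDD of type $m^U$, where $m=S(K-1)+L$ and $(S+L)(K-1)$ divides $(K-2)(U-1)$. It returns an ETF of type $(K,L,S')$ with $S'(K-1)+L=mU$. They deduce:

- infinitely many negative ETFs for $K=q+2$ ($q$ a prime power), for $K=2^j+1$, and for a few other $K$, leaving $K=14$ as the first open case;
- explicit residue classes of $S$, such as $S\equiv3\pmod 8$ and $S\equiv7\pmod{60}$ for $K=4$;
- infinitely many real negative ETFs for $K=5,6,10,15$.

That theorem requires an initial ETF with the same $K$. It also cannot reach the infinitely many admissible $S'$ for which $S'(K-1)-1$ is prime.

Known examples with non-integer $K$ include Naimark complements of the ETFs above. Chen's difference sets [2] give $K=2q/(q-1)$ for certain prime powers $q$, with $S$ growing exponentially. Fickus and Mayo [7] obtained further complex families using tensor products. More recent work treats $N=2D$ [9] and $N$ close to $D^2$ [5].

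For $N>2D>2$, Fickus and Jasper made two conjectures. The first [4, Conjecture 5.1] says that a complex $\operatorname{ETF}(D,N)$ exists if and only if $N=D^2$, or $N-1\mid D(D-1)$, or $(D,N)$ is positive or negative. The second [4, Conjecture 5.2] says that every real $\operatorname{ETF}(D,N)$ is positive or negative.

### New results

Below, "sufficiently large" depends only on $K$.

**Theorem 1.** *A complex ETF of type $(K,L,S)$ exists for every sufficiently large admissible $S$ in each of the following cases:*

- *(i) $K\ge2$ is an integer and $L=\pm1$;*
- *(ii) $K=a/b>6+4\log_3b$ and $L=\pm1$;*
- *(iii) $K=1+2^k/b$ with $b$ odd and $3\le b<2^k$, and $L=1$.*

Part (i) is new for $L=-1$ and every $K\ge4$. It settles the existence of negative ETFs up to finitely many cases for each $K$.

**Theorem 2.** *For every rational $K>1$ and each $L=\pm1$, complex ETFs of type $(K,L,S)$ exist for all $S$ in some infinite arithmetic progression.*

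**Theorem 3.** *In each case below, a real ETF of type $(K,L,S)$ exists whenever $S$ is admissible and sufficiently large, and $n$ is the order of a real Hadamard matrix:*

- *(a) $K\equiv2,3\pmod4$, $L=-1$ and $S=n+1$;*
- *(b) $K\equiv1\pmod 4$, $K\ge5$, $L=-1$ and $S=2n+1$;*
- *(c) $K=1+2^k/b$ with $b$ odd and $3\le b<2^k$, $L=1$ and $S=bn-1$.*

*For each of these $K$, infinitely many $S$ satisfy the hypotheses.*

**Corollary 4.** *The redundancies of real ETFs are dense in $[1,\infty)$. Moreover, infinitely many real ETFs with $N>2D>2$ are neither positive nor negative, and satisfy neither $N=D^2$ nor $N-1\mid D(D-1)$. Thus Conjectures 5.1 and 5.2 of [4] are false.*

By the standard correspondence [13], each ETF in Theorem 3 gives a strongly regular graph on $ST$ vertices with restricted eigenvalues $(S-1)/2$ and $-(T+1)/2$.

Our thresholds are not explicit. We therefore do not recover the small examples of [4] or settle small cases such as $\operatorname{ETF}(11,33)$.

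### Method

The Steiner construction decomposes a complete graph into cliques and places a Hadamard matrix at each point. We replace the cliques by the nonorthogonality graphs of small tight frames. The decomposition comes from the following consequence of Barber, Kühn, Lo and Osthus [1, Theorem 1.2].

**Decomposition theorem.** *Let $F$ be a $k$-regular graph with $k\ge1$. There is $\eta>0$ such that the following holds for all large $M$. If a graph on $M$ vertices has minimum degree at least $(1-\eta)M$, all its degrees are divisible by $k$, and its number of edges is divisible by $e(F)$, then its edges can be partitioned into copies of $F$.*

## 2. Seeds

A *seed* of *size* $(d,v)$ and *bound* $A$ is a matrix $\Phi\in\mathbb F^{d\times v}$ such that $\Phi\Phi^*=AI$ and any two distinct columns have inner product of modulus $0$ or $1$. Here $A$ and $v$ are positive integers, and $d=0$ is allowed. The *weight* of a column is its squared norm. The *graph* of $\Phi$ joins two columns when they are not orthogonal. Seeds of constant weight correspond to the unit gain graphs with two eigenvalues studied in [15].

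The Gram matrix $G=\Phi^*\Phi$ satisfies $G^2=AG$. Comparing diagonals shows that

$$\text{a column of weight }w\text{ has degree }w(A-w).\tag{3}$$

A block-diagonal sum of seeds of bound $A$ is a seed of bound $A$, and sizes add. A seed with constant weight and complete graph is an ETF.

**Johnson seeds.** Define the simplicial boundary operator on the real space with orthonormal basis $\{e_I:I\subseteq\{1,\dots,A\}\}$ by
$$\partial e_{\{i_1<\dots<i_w\}}=\sum_{j=1}^w(-1)^{j-1}e_{\{i_1,\dots,i_w\}\setminus\{i_j\}}.$$
It satisfies the standard identities

$$\partial^2=0,\qquad \partial\partial^*+\partial^*\partial=AI.\tag{4}$$

Hence $(\partial^*\partial)^2=A\,\partial^*\partial$. Fix $0\le w\le A$. Two distinct $w$-sets have at most one common $(w-1)$-subset. So the vectors $\partial e_I$ with $|I|=w$, written in an orthonormal basis of their span, form a real seed $J(A,w)$. It has bound $A$, constant weight $w$ and size $\big(\frac wA\binom Aw,\binom Aw\big)$. The corresponding signed Johnson graphs appear in [3].

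A *Hadamard matrix* of order $c$ over $\mathbb F$ is a $c\times c$ matrix $H$ with unimodular entries and $HH^*=cI$. Over $\mathbb C$, Fourier matrices give one of every order. Call a vertex partition of a graph *sparse* if no edge lies inside a class and at most one edge joins any two classes.

**Lemma 5 (mixing).** *Let $\Phi$ be a seed of bound $A$ whose graph has a sparse partition into classes of size $c$. Suppose that each class $X$ has weights $w_X,\dots,w_X,w_X+\delta_X$, where $\delta_X\in\{0,\pm1\}$. Let $H$ be a Hadamard matrix of order $c$, and replace each block of columns $\Phi_X$ by $\Phi_XH$.*

*The result is a seed of the same size and of bound $cA$, whose columns in block $X$ have weight $cw_X+\delta_X$. Its graph is complete if every two classes were joined by an edge and every $\delta_X$ is nonzero.*

*Proof.* We have $\sum_X\Phi_XHH^*\Phi_X^*=cAI$. For a matrix unit $E_{ij}$, all entries of $H^*E_{ij}H$ are unimodular.

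If $X\ne Y$, then $\Phi_X^*\Phi_Y$ is a unimodular multiple of a matrix unit when $X$ and $Y$ are joined, and is zero otherwise. Accordingly, the entries of $H^*\Phi_X^*\Phi_YH$ are all unimodular or all zero.

Finally, $\Phi_X^*\Phi_X=w_XI+\delta_XE_{cc}$, so the new diagonal block is $cw_XI+\delta_XH^*E_{cc}H$. Its diagonal entries equal $cw_X+\delta_X$, and its other entries have modulus $|\delta_X|$. ∎

For integers $0\le r<A$, an *$(r,A)$-seed* is a seed of bound $A$ whose columns have weight $r$ (*light*) or $r+1$ (*heavy*). Taking traces shows that one of size $(d,v)$ has

$$u_0=(r+1)v-Ad\ \text{ light columns},\qquad u_1=Ad-rv\ \text{ heavy columns}.\tag{5}$$

Regard $u_0,u_1$ as linear functions on $\mathbb Z^2$. A statement holds for *all deep points* if it holds whenever both $u_0$ and $u_1$ exceed some constant. A finite-index subgroup of $\mathbb Z^2$ is generated by its deep points, since $p=(p+q)-q$ and $q$ can be taken arbitrarily deep.

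**Lemma 6.** *Let $\mathcal C$ be a class of $(r,A)$-seeds closed under direct sums. Suppose it contains an all-light seed $P_0$ and an all-heavy seed $P_1$. Let $\Lambda$ be the group generated by the sizes of members of $\mathcal C$. Then there is a finite set $\mathcal R\subseteq\mathcal C$ such that all deep points of $\Lambda$ are sizes of seeds*
$$R\oplus P_0^{\oplus x_0}\oplus P_1^{\oplus x_1},\qquad R\in\mathcal R.$$

*Proof.* The sizes of $P_0,P_1$ are linearly independent, so they generate a subgroup $\Lambda_0$ of finite index in $\Lambda$. The image of $\mathcal C$ in the finite group $\Lambda/\Lambda_0$ generates it and is closed under addition, so it is the whole group. Choose one $R$ for each coset. Every point of $\Lambda$ is then
$$\operatorname{size}R+x_0\operatorname{size}P_0+x_1\operatorname{size}P_1$$
with $x_0,x_1\in\mathbb Z$. Applying $u_i$ shows that $x_i\ge0$ at all deep points. ∎

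## 3. The completion theorem

Let $\Lambda_{\mathbb F}(r,A)\subseteq\mathbb Z^2$ be the group generated by the sizes of all $(r,A)$-seeds over $\mathbb F$.

**Theorem 7.** *Fix integers $0<\rho<A$ and $L=\pm1$, and let $r=\min(\rho,\rho-L)$. For all sufficiently large $n$, the following holds. Define $(D,N)$ by (1) with $K=A/\rho$ and $S=\rho n-L$. If $(D,N)\in\Lambda_{\mathbb F}(r,A)$ and there is a Hadamard matrix of order $n$ over $\mathbb F$, then there is an $\operatorname{ETF}(D,N)$ over $\mathbb F$.*

We do not assume that $A$ and $\rho$ are coprime.

*Proof.* Put $\theta=A-\rho$. Then (1) becomes

$$N=nM,\qquad AD=SM,\qquad\text{where } M=\rho\theta n+L(\rho-\theta).\tag{6}$$

Call a column *ordinary* if it has weight $\rho$, and *special* if it has weight $\rho-L$. By (3), their degrees are $\rho\theta$ and $\sigma=(\rho-L)(\theta+L)$, respectively. Note that

$$M-1=\sigma+(n-1)\rho\theta.\tag{7}$$

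Since $AD=\rho N-LM$, formula (5) at $(D,N)$ gives $M$ special columns and $(n-1)M$ ordinary columns. Both numbers tend to infinity with $n$. By Lemma 6, there is a seed
$$\Phi=R\oplus J(A,\rho-L)^{\oplus x}\oplus J(A,\rho)^{\oplus y}$$
of size $(D,N)$, where $R$ belongs to a finite set independent of $n$. In particular, $x$ tends to infinity with $n$. By (7), the graph of $\Phi$ has exactly $\binom M2$ edges.

We now map the columns of $\Phi$ to a set $V$ of $M$ points, so that these edges map bijectively to the pairs of distinct points.

First map the special columns bijectively to $V$. Next map the ordinary columns of $R$ to points occupied by pairwise different copies of $J(A,\rho-L)$. This is possible because $x$ is large. The columns of $R$ are now mapped injectively, and their image meets each copy of $J(A,\rho-L)$ in at most one point. So the edges placed so far are distinct and form a simple graph $\Gamma$ on $V$. Every degree of $\Gamma$ is $\sigma$ or $\sigma+\rho\theta$.

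Let $F$ be the graph of $J(A,\rho)$, which is $\rho\theta$-regular. The complement of $\Gamma$ has minimum degree $M-O(1)$. Its degrees are divisible by $\rho\theta$, by (7), and it has exactly $y\,e(F)$ edges. The decomposition theorem partitions it into $y$ copies of $F$. Map the columns of the $y$ copies of $J(A,\rho)$ onto these by graph isomorphisms.

Partition the columns of $\Phi$ according to their images in $V$. No edge lies within a class, and exactly one edge joins any two classes. Each class has one special column and total degree $M-1$, so by (7) it has exactly $n-1$ ordinary columns. Lemma 5 with $c=n$ gives a $D\times N$ seed with constant weight $\rho n-L=S$ and complete graph. This is the required ETF. ∎

In particular, taking $\rho=b$ and $A=a$, Theorem 1 follows once we show that $\Lambda_{\mathbb C}(r,a)=\mathbb Z^2$, where $r=b$ for $L=-1$ and $r=b-1$ for $L=1$.

## 4. Integer $K$

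**Proof of Theorem 1(i).** For $L=1$, the seeds $J(K,0)$ and $J(K,1)$ have sizes $(0,1)$ and $(1,K)$, which generate $\mathbb Z^2$.

Let $L=-1$, so that $r=1$. If $K=2$, the seeds $J(2,1)$ and $J(2,2)$ have sizes $(1,2)$ and $(1,1)$, which generate $\mathbb Z^2$. If $K\ge3$, put $\omega=e^{2\pi i/3}$ and
$$B_2=\left[\begin{array}{cc|ccc}1&1&&&\\[-6pt]&&I_2&\cdots&I_2\\[-6pt]1&-1&&&\end{array}\right],\qquad B_3=\left[\begin{array}{ccc|ccc}1&1&1&&&\\[-6pt]&&&I_2&\cdots&I_2\\[-6pt]1&\omega&\omega^2&&&\end{array}\right],$$
with $K-2$ and $K-3$ copies of $I_2$, respectively. Since $|1+\omega|=1$, both are $(1,K)$-seeds. Their sizes are $(2,2K-2)$ and $(2,2K-3)$. Together with $(1,K)$, these generate $\mathbb Z^2$. ∎

For a small illustration, take $K=3$ and $n=2$, so that $M=5$. Put $B_3$ on the points $1,2,3$. Put the heavy columns of $B_2$ on $4,5$ and its light columns on $1,2$. Put $J(3,1)=[1\ 1\ 1]$ on $3,4,5$. Mixing gives an $\operatorname{ETF}(5,10)$.

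**Proof of Theorem 3(a).** The real seeds $J(K,1)$ and $B_2$ exist for every $K\ge2$. Hence $\Lambda_{\mathbb R}(1,K)$ contains $(1,K)$ and $(0,2)$.

If $K$ is even, these generate $\mathbb Z\times2\mathbb Z$. This contains $(D,N)$, because $N=nM$ and a real Hadamard matrix of order $n>1$ has even order.

If $K\equiv3\pmod4$, they generate the index-two subgroup $\{(d,v):d\equiv v\pmod2\}$. The size $\big(K-1,\binom K2\big)$ of $J(K,2)$ lies outside it, so $\Lambda_{\mathbb R}(1,K)=\mathbb Z^2$.

In both cases, Theorem 7 applies with $\rho=1$. ∎

## 5. A supply of seeds

We need a packing lemma, proved by switching in the manner of Sauer and Spencer [11].

**Lemma 8.** *For all $\Delta,c$ there is $C$ with the following property. Take a vertex-coloured graph of maximum degree at most $\Delta$, in which each colour that occurs does so at least $C$ times. The colouring need not be proper. Then any partition into classes of size $c$ is carried to a sparse partition by some colour-preserving permutation of the vertices.*

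*Proof.* Call a pair of distinct vertices in the same class a *link*. A *defect* is one of the following:

1. a link whose ends are adjacent;
2. a link whose ends have a common neighbour;
3. two disjoint links $xx'$ and $zz'$ such that $xz$ and $x'z'$ are edges.

A partition without defects is sparse. Suppose there is a defect, and choose one of kind 1 if possible. Let $x$ be an end of one of its links. The graph formed by all edges and links has maximum degree at most $\Delta+c$. For large $C$, some vertex $y$ of the same colour as $x$ is therefore at distance at least $5$ from $x$ in this graph. Exchange the classes of $x$ and $y$. This destroys the chosen defect.

The new links have the form $xy'$ or $yx'$, where $x'$ and $y'$ are former classmates of $x$ and $y$, respectively. The ends of a new link were previously at distance at least $4$. So no defect contains exactly one new link. A defect containing two new links $xy'$ and $yx'$ must use the edges $xx'$ and $yy'$, because $xy$ is not an edge. This can happen only if there was previously a defect of kind 1.

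Thus the exchanges decrease the number of defects of kind 1 until none remain. After that, they create no defects and decrease the total number. ∎

Call a seed *plain* if all its entries have modulus $0$ or $1$. A plain seed of bound $A$ has exactly $A$ nonzero entries in each row and, by (3), at most $A$ in each column.

**Lemma 9 (juxtaposition).** *Let $\Phi_1,\Phi_2$ be plain seeds with bounds $A_1,A_2$ and the same number $d$ of rows. If $d$ is large in terms of $A_1,A_2$, the rows of $\Phi_2$ can be permuted so that $[\Phi_1\ \Phi_2]$ is a plain seed of bound $A_1+A_2$.*

*Proof.* Take the $2d$ rows as vertices, coloured by their matrix. Join two rows of the same matrix if their supports meet. The degrees are at most $\max(A_1,A_2)^2$. Lemma 8 gives a sparse partition into pairs, each with one row of each matrix. Align the rows in each pair. A column of $\Phi_1$ and a column of $\Phi_2$ now share at most one nonzero position, since otherwise two pairs would be joined by two edges. So their inner product has modulus $0$ or $1$. Finally, $\Phi_1\Phi_1^*+\Phi_2\Phi_2^*=(A_1+A_2)I$. ∎

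For a positive integer $g$, say that $(r,A;g)$ is *good* over $\mathbb F$ if:

- there are an all-light and an all-heavy plain $(r,A)$-seed over $\mathbb F$; and
- all deep points of $\mathbb Z\times g\mathbb Z$ are sizes of plain $(r,A)$-seeds over $\mathbb F$.

This implies $\Lambda_{\mathbb F}(r,A)\supseteq\mathbb Z\times g\mathbb Z$. Goodness persists when $g$ is replaced by a multiple. The matrices $[I_d\ 0]$ show that $(0,1;1)$ is good.

**Lemma 10.** *The following hold over either field.*

*(a) Suppose $(r,A;g)$ is good and a Hadamard matrix of order $c\ge2$ exists. If $i\in\{0,c-1\}$, or if $(c,i)=(3,1)$, then $(cr+i,cA;\operatorname{lcm}(c,g))$ is good.*

*(b) If $r\ge1$ and $(r,A_1;g_1)$ and $(r,A_2;g_2)$ are good, then so is $(r,A_1+A_2;\gcd(g_1,g_2))$.*

*Proof.* (a) Let $\operatorname{lcm}(c,g)\mid v$. Write $u_0,u_1$ for the values (5) at $(d,v)$ with parameters $(r,A)$, and $u_0',u_1'$ for those with parameters $(cr+i,cA)$. Then $u_1'=cu_1-iv$ and $u_0'=v-u_1'$ are divisible by $c$, and
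$$cu_1=iu_0'+(i+1)u_1',\qquad cu_0=(c-i)u_0'+(c-i-1)u_1'.$$
If $u_0',u_1'$ are large, so are $u_0,u_1$, and there is a plain $(r,A)$-seed of size $(d,v)$. By these identities, its columns can be split into classes of size $c$, of which $u_0'/c$ contain $i$ heavy columns and $u_1'/c$ contain $i+1$.

Colour the columns by weight, and join two columns if their supports meet. This graph has degree at most $A^2$ and contains the graph of the seed. By Lemma 8, we may assume that the partition is sparse for it. Since $i,i+1\in\{0,1,c-1,c\}$, Lemma 5 applies and gives a $(cr+i,cA)$-seed of size $(d,v)$. It is plain because the columns in each class had disjoint supports.

For the all-light and all-heavy seeds, let $j\in\{i,i+1\}$. For suitable arbitrarily large $m$, a direct sum of the given constant-weight seeds has $jm$ heavy and $(c-j)m$ light columns. Apply the same argument with $j$ heavy columns in every class.

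(b) Put $A=A_1+A_2$, and let $\gcd(g_1,g_2)\mid v$. Write $v=v_1+v_2$ with $g_j\mid v_j$ and $|v_j-vA_j/A|\le g_1g_2$. Up to a bounded error, the values (5) for $(d,v_j)$ and $A_j$ are $A_j/A$ times those for $(d,v)$ and $A$. Hence, for all deep $(d,v)$, there are plain $(r,A_j)$-seeds of sizes $(d,v_j)$. Also $d$ is large, because $Ad=ru_0+(r+1)u_1$. Juxtapose the two seeds by Lemma 9.

Since $r\ge1$, the given constant-weight seeds each have at least one row. Take direct sums to reach a common large number of rows, and juxtapose those of equal weight. ∎

For $c=2$ and $c=3$, part (a) allows every $i\in\{0,\dots,c-1\}$. Induction from $(0,1;1)$ gives the next statement.

**Corollary 11.** *If $0\le r<A=2^i3^j$, then $(r,A;6)$ is good over $\mathbb C$. If $i=0$, then $(r,A;3)$ is good over $\mathbb C$. If $j=0$, then $(r,A;2)$ is good over both fields.* ∎

## 6. Rational $K$

**Proof of Theorem 1(ii).** By part (i), we may assume $b\ge2$. Let $r\in\{b-1,b\}$ and $m=\lfloor\log_3r\rfloor$. For $0\le j\le m$, choose $s_j=2^{i_j}3^j$ in the interval $(r,2r]$. Choose $x_0\in\{1,2,3\}$, and then $x_1,\dots,x_m\in\{0,1,2\}$ successively, so that
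$$3^{j+1}\mid a-x_0s_0-\dots-x_js_j\qquad(0\le j\le m).$$
Put $A_1=\sum_jx_js_j$. Then
$$A_1\le2r(3+2m)\le b(6+4\log_3b)<a.$$
So $A_2=a-A_1$ is a positive multiple of $3^{m+1}$, and $3^{m+1}>r$.

By Corollary 11 and Lemma 10(b), $(r,A_2;3)$ is good. So is $(r,A_1;2)$, because $x_0\ge1$ and $s_0$ is a power of $2$. Hence $(r,a;1)$ is good, and $\Lambda_{\mathbb C}(r,a)=\mathbb Z^2$. ∎

**Proof of Theorem 2.** First let $K=a/b>2$. We will find $t$ coprime to $a$, and some $g$, such that $(r,ta;g)$ is good for both $r=tb$ and $r=tb-1$.

Choose $f\ge1$ such that, for $p=2,3$, we have $p^e\equiv p^f\pmod{a^2}$ for every positive multiple $e$ of $f$. Euler's function $f=\varphi(a^2)$ has this property. Choose integers $c_2,c_3\ge2$ with
$$c_22^f+c_33^f\equiv a\pmod{a^2}.$$
For positive multiples $e_2,e_3$ of $f$, put $A_p=c_pp^{e_p}$. Then $A_2+A_3=ta$ with $t\equiv1\pmod a$.

For $p=2,3$, consider the open intervals

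$$\left(\frac j{p^k},\ \frac{j+1/c_p}{p^k}\right),\qquad k\ge0,\quad 0\le j<p^k.\tag{8}$$

Their union is open and dense in $(0,1)$.

We claim that if $r$ is an integer, $r/A_p$ lies in the interval (8), and $e_p\ge k$, then $(r,A_p;pc_p)$ is good. Indeed, $(j,p^k;p)$ is good by Corollary 11. So $(jc_p,c_pp^k;pc_p)$ is good, by Lemma 10(a) with $i=0$. Since $\lfloor r/p^{e_p-k}\rfloor=jc_p$, a further $e_p-k$ applications with $c=p$ append the remaining base-$p$ digits of $r$. This proves the claim.

Put $z=A_2/(A_2+A_3)$. Then
$$\frac{tb}{A_2}=\frac1{Kz},\qquad\frac{tb}{A_3}=\frac1{K(1-z)}.$$
Each right-hand side, as a function of $z$, maps the nonempty interval $(1/K,1-1/K)$ homeomorphically onto an open subinterval of $(0,1)$. Two dense open sets intersect. So there is a compact interval $Z$ of positive length on which the first function takes values in a single interval $I_2$ of the form (8) for $p=2$, and the second takes values in a single interval $I_3$ of that form for $p=3$.

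Since $\log2/\log3$ is irrational, there are arbitrarily large multiples $e_2,e_3$ of $f$ for which $z\in Z$. When they are large enough, compactness gives $r/A_p\in I_p$ for $p=2,3$ and for both $r=tb$ and $r=tb-1$. Fix such $e_2,e_3$. By the claim and Lemma 10(b), $(r,ta;g)$ is good with $g=\gcd(2c_2,3c_3)$.

Now use Theorem 7 with $\rho=tb$ and $A=ta$. By (6),
$$D=\frac{SM_0}a,\qquad N=ntM_0,\qquad\text{where } M_0=tb(a-b)n+L(2b-a).$$
Write $g=g'g''$, where every prime factor of $g'$ divides $a$ and $\gcd(g'',a)=1$. The number $tb(a-b)$ is coprime to $a$. By the Chinese remainder theorem, the conditions $ag'\mid M_0$ and $g''\mid n$ therefore hold on a residue class of $n$. On that class, $(D,N)\in\mathbb Z\times g\mathbb Z$. This gives ETFs for an infinite arithmetic progression of admissible $S=tbn-L$.

The case $K=2$ is contained in Theorem 1(i). For $1<K<2$, take Naimark complements of the ETFs just constructed with parameters $K/(K-1)$ and $-L$. Their values of $T$ again form an arithmetic progression. ∎

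## 7. Real frames

**Proof of Theorem 3(b).** Take $\rho=r=2$ and $A=2K$. The matrix
$$W=\begin{pmatrix}0&1&1&1\\1&0&1&-1\\1&-1&0&1\\1&1&-1&0\end{pmatrix}$$
satisfies $WW^T=W^TW=3I$. Both $W$ and the matrix formed by its last three rows are real plain $(2,3)$-seeds. Their direct sums give such a seed $W_d$ with $d$ rows for every $d\ge6$.

The number $2K-6$ is a positive multiple of $4$. So $(2,2K-6;2)$ is good over $\mathbb R$, by Corollary 11 and Lemma 10(b). For every large $d$, there are therefore real plain $(2,2K-6)$-seeds of sizes $(d,v)$ and $(d,v+2)$, where $v$ is an even integer nearest to $2(2K-6)d/5$.

Juxtapose each of these with two copies of $W_d$. For every large $d$, this gives $(2,2K)$-seeds of sizes $(d,v')$ and $(d,v'+2)$ with $v'$ even. Hence $\Lambda_{\mathbb R}(2,2K)\supseteq\mathbb Z\times2\mathbb Z$. Since $N=nM$ is even, Theorem 7 applies. ∎

**Proof of Theorems 3(c) and 1(iii).** Here $a=2^k+b$. By Theorem 7, it suffices to show that $\Lambda=\Lambda_{\mathbb R}(b-1,a)$ equals $\mathbb Z^2$.

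Consider the boundary operator on the subsets of a $b$-element set. By (4), $\partial+\partial^*$ is a symmetric matrix of order $2^b$ with entries $0,\pm1$ and square $bI$. It is thus a plain seed of bound $b$ and constant weight $b$.

By Corollary 11, all deep points $(d,v)\in2^b\mathbb Z\times2\mathbb Z$ are sizes of real plain $(b-1,2^k)$-seeds. Juxtapose such a seed with the direct sum of $d/2^b$ copies of $\partial+\partial^*$. This gives a $(b-1,a)$-seed of size $(d,v+d)$. These sizes generate $2^b\mathbb Z\times2\mathbb Z$. So the index of $\Lambda$ in $\mathbb Z^2$ is a power of $2$.

On the other hand, the sizes of $J(a,b-1)$ and $J(a,b)$ generate a subgroup of index
$$\frac1a\binom a{b-1}\binom ab.$$
Since $b<2^k$, Lucas' theorem gives $\binom a{b-1}\equiv b\equiv1$ and $\binom ab\equiv1\pmod2$. So the index of $\Lambda$ is also odd, and $\Lambda=\mathbb Z^2$. ∎

**Proof of the last assertion of Theorem 3.** For odd $m$ and $k\ge0$, there are infinitely many orders $n$ of real Hadamard matrices with

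$$2^kn\equiv-1\pmod m.\tag{9}$$

Indeed, choose $j\ge0$ with $2^{j+k}\equiv1\pmod m$. By Dirichlet's theorem, there are infinitely many primes $q$ with $q\equiv3\pmod4$ and $q\equiv-2\pmod m$. Paley's construction and Sylvester doubling give a real Hadamard matrix of order $n=2^j(q+1)$, and this $n$ satisfies (9).

In case (a), use (9) with $k=0$ and $m$ the odd part of $K$. Then $m\mid S$, and $S(S+1)$ is even. In case (b), use $k=1$ and $m=K$, so that $K\mid S$. In case (c), use the given $k$ and $m=a$. Since $b\equiv-2^k\pmod a$, we get $a\mid S$. In every case $S$ is admissible. ∎

**Proof of Corollary 4.** The values of $K$ in Theorem 3(c) are dense in $[2,\infty)$. For each of them, $N/D\to K$ as $S\to\infty$, by (2). The redundancies of the Naimark complements tend to $K/(K-1)$. This proves the density statement.

Now fix one such $K=a/b$, for example $7/3$. It exceeds $2$ and is not an integer. Consider the infinitely many real ETFs of type $(K,1,S)$ with $a\mid S$ obtained above. For large $S$, they satisfy $N>2D>2$ and $N\ne D^2$.

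By (2), the pair $(D,N)$ determines $S$. So any type $(K',L',S')$ of such an ETF has $S'=S$ and
$$K'\in\Big\{K,\ K\,\frac{S+1}{S-1}\Big\}.$$
Neither number is an integer when $S$ is large. These ETFs are therefore neither positive nor negative.

Finally, (1) and (2) give
$$D-\frac{D(D-1)}{N-1}=\frac{D(N-D)}{N-1}=\Big(\frac DS\Big)^2=\Big(S-\frac{b(S-1)}a\Big)^2.$$
Since $a\mid S$ and $a\nmid b$, the right-hand side is not an integer. Hence $N-1$ does not divide $D(D-1)$. ∎

## References

1. B. Barber, D. Kühn, A. Lo, D. Osthus, *Edge-decompositions of graphs with high minimum degree*, Adv. Math. 288 (2016), 337–385; arXiv:1410.5750.
2. Y. Q. Chen, *On the existence of abelian Hadamard difference sets and a new family of difference sets*, Finite Fields Appl. 3 (1997), 234–256.
3. S. Fallat, H. Gupta, A. Herman, J. Parenteau, *Minimum number of distinct eigenvalues of distance-regular and signed Johnson graphs*, arXiv:2411.00250.
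4. M. Fickus, J. Jasper, *Equiangular tight frames from group divisible designs*, Des. Codes Cryptogr. 87 (2019); arXiv:1803.07468.
5. M. Fickus, J. Jasper, D. G. Mixon, *The Singer–Zauner gap for equiangular tight frames*, arXiv:2605.28738.
6. M. Fickus, J. Jasper, D. G. Mixon, J. D. Peterson, *Tremain equiangular tight frames*, J. Combin. Theory Ser. A 153 (2018), 54–66.
7. M. Fickus, B. R. Mayo, *Mutually unbiased equiangular tight frames*, IEEE Trans. Inform. Theory 67 (2021); arXiv:2001.02055.
8. M. Fickus, D. G. Mixon, J. C. Tremain, *Steiner equiangular tight frames*, Linear Algebra Appl. 436 (2012), 1014–1027.
9. A. Glazyrin, *New constructions of optimal arrangements of $2d$ lines in $\mathbb C^d$*, arXiv:2608.16116.
10. J. M. Goethals, J. J. Seidel, *Strongly regular graphs derived from combinatorial designs*, Canad. J. Math. 22 (1970), 597–614.
11. N. Sauer, J. Spencer, *Edge disjoint placement of graphs*, J. Combin. Theory Ser. B 25 (1978), 295–302.
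12. M. A. Sustik, J. A. Tropp, I. S. Dhillon, R. W. Heath, *On the existence of equiangular tight frames*, Linear Algebra Appl. 426 (2007), 619–635.
13. S. Waldron, *On the construction of equiangular frames from graphs*, Linear Algebra Appl. 431 (2009), 2228–2242.
14. R. M. Wilson, *An existence theory for pairwise balanced designs, III*, J. Combin. Theory Ser. A 18 (1975), 71–79.
15. P. Wissing, E. R. van Dam, *Unit gain graphs with two distinct eigenvalues and systems of lines in complex space*, Discrete Math. 345 (2022).

Theorem and conjecture numbers in [1] and [4] refer to the arXiv versions.
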